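\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Tt}{\widetilde{\Theta}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\alg}[2]{\begin{center}\fbox{\parbox{0.94\linewidth}{\textbf{#1}\par\smallskip #2}}\end{center}}

\title{Tight Bounds for Graph Sketches under Adaptive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

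\begin{document}
\maketitle

\begin{abstract}
A graph sketch is a short summary of an $n$-vertex graph from which cut values and Laplacian quadratic forms can be estimated within a factor $1\pm\eps$. The optimal size is $\Tt(n/\eps)$ bits for queries fixed in advance, and $\Tt(n/\eps^2)$ bits if all possible queries must be answered correctly. We determine the size, up to logarithmic factors, when queries may depend on earlier answers. If answering a query cannot modify the sketch, the optimal size for $q$ queries is $\Tt(n\cdot\min\{q^{1/4}/\eps,\,1/\eps^2,\,n\})$. If it can, then $\Ot(n/\eps)$ bits of total memory suffice for polynomially many queries, even when they are interleaved with adaptively chosen edge insertions. The best previous bound in either model was $\Ot(n\cdot\min\{\sqrt q/\eps,\,1/\eps^2,\,n\})$. We also obtain space-optimal adversarially robust streaming algorithms for minimum cut and effective resistances.
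\end{abstract}

\section{Introduction}

A randomized summary typically promises that any given query is answered correctly with high probability. The promise extends to a long list of queries, provided that the list is written before any answer is seen. It does not cover a user who reads one answer before choosing the next question, as a local search routine or an attacker would. The cost of supporting such \emph{adaptive} users has been studied in data analysis~\cite{DFH,BNS}, in streaming~\cite{BJWY,HKM,GLW,GLL}, and in data structures~\cite{BKM}.

We study this cost for graphs. Let $G$ be a weighted undirected graph on $[n]$ with Laplacian $L_G$. A \emph{spectral query} $x$ asks for a $(1\pm\eps)$-approximation of
\[
x^\top L_Gx=\sum_{uv\in G}w_{uv}\,(x[u]-x[v])^2 .
\]
When $x$ is the indicator of a vertex set, this is the weight of a cut, and we call $x$ a \emph{cut query}.

Two regimes are well understood. Sparsifiers answer all queries at once using $\Ot(n/\eps^2)$ bits~\cite{BK,SS,BSS}, and no such \emph{for-all} summary can be much smaller~\cite{ACK,CKST}. Andoni et al.~\cite{ACK} showed that $\Tt(n/\eps)$ bits are necessary and sufficient if each fixed cut only has to be answered with high probability. These \emph{for-each} sketches were extended to spectral queries~\cite{JS,CGP}, and then to streams of edge insertions~\cite{DGL}.

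The adaptive setting lies between the two regimes. It is a game in which an analyst chooses $G$, the graph is sketched with secret randomness, and for $q$ rounds:
\begin{itemize}
\item the analyst picks a query, knowing $G$ and all earlier answers;
\item a decoder, which sees the query and the sketch, returns an estimate.
\end{itemize}
The sketch is \emph{robust} if, with good probability, all $q$ estimates are correct. The differential privacy transformation of Hassidim et al.~\cite{HKM} combines $\Ot(\sqrt q)$ for-each sketches into a robust one. This already costs as much as a sparsifier at $q=1/\eps^2$. In the other direction, we know of no lower bound beyond $\Omega(n/\eps)$ for polynomially many queries.

\begin{question}
How large must a graph sketch be in order to answer $q$ adaptive queries? Can it stay below the size of a sparsifier when $q$ is an arbitrary polynomial?
\end{question}

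\subsection{Our Contributions}

The answer depends on whether the decoder may write to memory. We settle both cases.
\begin{enumerate}
\item \textbf{An attack on every read-only sketch} (Theorem~\ref{thm:lower}). If the decoder keeps no state between queries, the sketch needs $\Omega(n\cdot\min\{q^{1/4}/\eps,1/\eps^2,n\})$ bits. This holds for cut queries on simple unweighted graphs, and for arbitrary encodings and randomized decoders. In particular, $O(1/\eps^4)$ adaptive queries force the size of a sparsifier, up to logarithmic factors.
\item \textbf{A matching read-only sketch} (Theorem~\ref{thm:readonly}), for spectral queries on weighted graphs. The overhead of adaptivity drops from $\sqrt q$ to $q^{1/4}$.
\item \textbf{No overhead with writable memory} (Theorem~\ref{thm:stream}). A total of $\Ot(n/\eps)$ bits supports polynomially many adaptive edge insertions and spectral queries. Up to logarithmic factors, this is what a single fixed query on a static graph requires.
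\item \textbf{Extensions} (Corollary~\ref{cor:apps}). The same memory supports robust effective resistance and minimum cut queries. This matches the $\Omega(n/\eps)$ lower bounds for non-adaptive streams~\cite{DGL}.
\end{enumerate}
All our bounds concern space. We do not optimize running time, and we do not handle edge deletions.

\subsubsection{Our attack on read-only sketches}

The hard graph is a disjoint union of random $m\times m$ bipartite graphs. After one side of a cut is fixed, cut queries become inner products $\ip{w}{y}$ between a hidden vector $w\in\R^m$ and a sign vector $y$. The analyst draws $y$ from a product distribution whose mean it changes slowly, by two kinds of steps. A \emph{push} moves the mean slightly toward $w$, which increases the true inner product. A \emph{probe} submits a random $y$, and moves the mean toward $y$ if the decoder calls the inner product negative.

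Probes cancel the pushes along the direction to which the decoder is sensitive. If the sketch is small, that direction is almost orthogonal to $w$. The true value therefore becomes large while the reported sign does not follow it. The attack takes $O(\eps^4m^4)$ steps and shows that the sketch must hold a constant fraction of the $m^2$ bits of a typical block. Solving for $m$ gives the fourth root.

\subsubsection{Our robust sketches}

Both sketches split the graph into a coarse sparsifier $H$ with $\Ot(\rho n)$ edges and a residual $L_G-L_H$. In suitable coordinates the residual has squared Frobenius norm $\Ot(n/\rho)$, and a query becomes an inner product with a unit vector. A second-moment sketch of size $\Ot(n/(\rho\eps^2))$ estimates this inner product.

\paragraph{What has to be protected.}
The sparsifier is correct for all queries, so its randomness need not be hidden. Only the sketch of the residual needs protection. Protecting it with differential privacy gives total size $\Ot(\rho n+\sqrt q\,n/(\rho\eps^2))$, and the best choice is $\rho\approx q^{1/4}/\eps$. With writable memory we instead use, as a black box, the recent robust $F_2$ algorithm of Gribelyuk et al.~\cite{GLL}. This removes the factor $\sqrt q$.

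\paragraph{Which coordinates to use.}
For a static graph one can whiten the residual by $L_H^{+/2}$. In a stream this matrix keeps changing, and a sketch cannot be converted to new coordinates after the fact. We let $H$ grow without ever removing an edge, and represent each arriving edge by its electrical flow in the current $H$. That flow is still a valid routing in every later $H$, so one coordinate system serves the whole stream.

\subsubsection{Alternatives and earlier techniques}

Determinism gives robustness, but a deterministic sketch is a for-all sketch. For minimum cut in a stream, deterministic algorithms also need $\Omega(n/\eps^2)$ bits when $\eps\ge n^{-1/4}$~\cite{DGL}. The best robust bound we know of for the minimum cut value is $\Ot(n/\eps^{3/2})$, obtained by applying~\cite{HKM} to~\cite{DGL}.

Our sparsifier is the online sampler of Cohen, Musco and Pachocki~\cite{CMP}. Goranci et al.~\cite{GKP} proved that online sampling yields a sparsifier against adaptive adversaries. We give a direct analysis because we need bounds on the residual in flow coordinates. Balancing an explicitly stored part against a privately sketched part also appears in~\cite{BEO}.

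Attacks on linear sketches~\cite{HW,CNSS,CS} use the fact that the decoder sees only a projection of the query. Our decoder sees the entire query, so they do not apply. The closest separation is that of Dwork, Naor and Vadhan~\cite{DNV}, between stateless and stateful private mechanisms for counting queries. Accumulating random inputs according to a one-bit answer is a technique from the attacks on CountSketch~\cite{CLN,CNSS}, and biased Fourier analysis is used for fingerprinting codes in~\cite{SU}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\ip{\cdot}{\cdot}$ for the entrywise inner product. The pseudoinverse of $M$ is $M^+$, and $e_i$ is a standard basis vector.

Edge weights are positive integers, queries are integer vectors, and $\eps\in(0,1)$. The integer $N$ is an upper bound on $n^2$, on $1/\eps$, on the weights and the magnitudes of query entries, and on the length of the stream. The notation $\Ot$ hides factors of $\polylog N$. An answer is \emph{correct} if it is within a factor $1\pm\eps$ of the true value. Analysts are computationally unbounded and know the algorithm, but observe only its answers.

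\begin{definition}[read-only sketch]
A read-only sketch of size $s$ consists of a randomized encoder, which maps $G$ to a string $\sk(G)$ of at most $s$ bits, and a decoder. The two may share a secret random string $r$, which is not counted in the size. Each answer is computed from $\sk(G)$, $r$, the current query, and fresh coins. The sketch is \emph{$q$-robust} if, for every graph and every analyst making at most $q$ queries, all answers are correct with probability at least $2/3$.
\end{definition}

Allowing $r$ only strengthens the lower bound. Our constructions do not use it.

\begin{definition}[streaming sketch]
A streaming sketch starts from the empty graph and processes up to $N$ operations. Each is an edge insertion or a query about the current graph, chosen by the analyst after seeing all earlier answers. The sketch may update its memory and toss fresh coins during any operation. Its size is the total memory that it uses.
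\end{definition}

\begin{remark}
Our algorithms evaluate entries of vectors such as $H^+a$, for a stored Laplacian $H$, one entry at a time. These entries are ratios of integer determinants, so they can be computed in $\polylog N$ workspace~\cite{Ber}. Square roots and final answers are needed only to $O(\log N)$ bits of precision.
\end{remark}

\section{The Flow Residual}\label{sec:flow}

Let the $t$-th inserted edge join $u$ and $v$ and have weight $w_t$. Put $a_t=\sqrt{w_t}\,(e_u-e_v)$ and $L_t=\sum_{s\le t}a_sa_s^\top$.

Algorithm 1 maintains a matrix $C_t\in\R^{N\times n}$ whose rows are indexed by time, and the Laplacian $H_t=C_t^\top C_t$ of the sampled graph. It stores only the sampled edges, with their weights and arrival times. It also emits a matrix $X_t\in\R^{N\times N}$ at every step.

\alg{Algorithm 1: Sampling with residuals (parameter $\rho$)}{
Start with $C_0=0$. When edge $t$ arrives:
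\begin{enumerate}
\item If its endpoints are connected in $H_{t-1}$, set $z_t=C_{t-1}H_{t-1}^+a_t$ and $\tau_t=\|z_t\|^2=a_t^\top H_{t-1}^+a_t$. Otherwise set $\tau_t=\infty$.
\item Let $p_t$ be the smallest of $1,\frac12,\frac14,\dots$ that is at least $\min\{1,\rho\tau_t\}$. Draw $\xi_t\sim\mathrm{Bernoulli}(p_t)$.
\item Obtain $C_t$ from $C_{t-1}$ by setting row $t$ to $\xi_ta_t^\top/\sqrt{p_t}$.
\item Emit $X_t=(1-\xi_t/p_t)\,z_tz_t^\top$ if $p_t<1$, and $X_t=0$ if $p_t=1$.
\end{enumerate}}

The \emph{flow residual} is $E_t=\sum_{s\le t}X_s$. The vector $z_s$ is supported on the first $s-1$ coordinates, and those rows of $C$ never change. Hence, whenever $p_s<1$,
\begin{equation}\label{eq:route}
C_t^\top z_s=H_{s-1}H_{s-1}^+a_s=a_s\qquad\text{for all }t\ge s-1 .
\end{equation}
Summing over $s$ gives $C_t^\top E_tC_t=L_t-H_t$. For a query $x$, put
\[
h=x^\top H_tx=\|C_tx\|^2,\qquad \Psi=\frac{(C_tx)(C_tx)^\top}{h}.
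\]
If $h=0$ then $x^\top L_tx=0$. Otherwise $\|\Psi\|_F=1$ and
\begin{equation}\label{eq:identity}
x^\top L_tx=h\,\bigl(1+\ip{E_t}{\Psi}\bigr).
\end{equation}

The next lemma is proved in Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:flow}
Let $\rho\ge400\ln N$ be an integer, and set
\[
\delta=10\sqrt{\frac{\ln N}{\rho}}\le\frac12,\qquad K=9\rho n\ln N,\qquad R=\Bigl\lceil30\ln N\sqrt{n/\rho}\,\Bigr\rceil .
\]
Suppose that each edge is chosen with knowledge of all earlier coins. With probability at least $1-N^{-3}$, the following hold for all $t$.
\begin{enumerate}
\item[(a)] $\|E_t\|\le\delta$. Consequently $(1-\delta)H_t\preceq L_t\preceq(1+\delta)H_t$.
\item[(b)] At most $K$ edges are sampled, and their weights are integers of size at most $2N^2$.
\item[(c)] $\|E_t\|_F\le R$.
\end{enumerate}
\end{lemma}

Our sketches halt if (b) is about to be violated, so the sampled graph always takes $\Ot(\rho n)$ bits. By (a) we have $h\le2x^\top L_tx$. Thus \eqref{eq:identity} shows that
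\begin{equation}\label{eq:enough}
|\hat e-\ip{E_t}{\Psi}|\le\frac\eps4\quad\Longrightarrow\quad
\bigl|h(1+\hat e)-x^\top L_tx\bigr|\le\frac\eps4\,h\le\frac\eps2\,x^\top L_tx .
\end{equation}

\paragraph{Integer encoding.}
Let $\zeta=1/(100N^3)$. Let $[\,\cdot\,]$ denote a deterministic rounding of each entry to an integer within distance $1$. Define
\[
B_t=\sum_{s\le t}[X_s/\zeta],\qquad V=[R\Psi/\zeta],\qquad E'=\zeta B_t,\qquad\Psi'=\zeta V/R .
\]
We always have $\|X_s\|_F\le1/\rho$, so all these integers are bounded by $N^{O(1)}$. Also $\|E'-E_t\|_F\le\zeta N^2\le\eps/100$ and $\|\Psi'-\Psi\|_F\le\eps/(100R)$. When (c) holds, it follows that
\begin{equation}\label{eq:round}
\|E'\|_F\le1.01R,\qquad\|\Psi'\|_F\le1.01,\qquad|\ip{E'}{\Psi'}-\ip{E_t}{\Psi}|\le\eps/40 .
\end{equation}

\section{Robust Sketches}

\subsection{The streaming sketch}

If $\eps<1/n$ we store the whole graph, in $\Ot(n^2)\le\Ot(n/\eps)$ bits. Otherwise we run Algorithm 2, which treats $N\times N$ integer matrices as frequency vectors.

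\alg{Algorithm 2: Robust streaming sketch}{
Run Algorithm 1 with $\rho=\lceil400\ln N/\eps\rceil$. Start a robust $F_2$ algorithm $\mathcal F$ (Theorem~\ref{thm:f2}) with accuracy $\nu=\eps/(10R)$.

\smallskip
\emph{On an insertion:} pass the edge to Algorithm 1, and add $[X_t/\zeta]$ to the vector of $\mathcal F$.

\smallskip
\emph{On a query $x$:} if $h=0$, return $0$. Otherwise:
\begin{enumerate}
\item Add $V$ to the vector of $\mathcal F$, and read its estimate $Z_+$.
\item Add $-2V$, and read its estimate $Z_-$. Then add $V$ again.
\item Return $h(1+\hat e)$, where $\hat e=\zeta^2(Z_+-Z_-)/(4R)$.
\end{enumerate}}

\begin{theorem}\label{thm:stream}
There is a streaming sketch of size $(n/\eps)\polylog N$ that, against every analyst, answers all spectral queries correctly with probability at least $1-1/N$.
\end{theorem}

\subsection{The read-only sketch}

The encoder feeds the edges of $G$ to Algorithm 1. It stores the sampled graph and several independent CountSketches~\cite{CCF} of $B_t$. The decoder estimates $\ip{E'}{\Psi'}$ from each copy and releases a differentially private median.

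\begin{theorem}\label{thm:readonly}
For every $q\ge1$ there is a $q$-robust read-only sketch for spectral queries of size
\[
n\cdot\min\{q^{1/4}/\eps,\ 1/\eps^2,\ n\}\cdot\polylog N .
\]
All its answers are correct with probability at least $1-1/N$.
\end{theorem}

\section{Proofs for the robust sketches}

\subsection{Tools}

\begin{theorem}[Gribelyuk, Lin, Lyu, Majid, Woodruff, Yu and Zhou~\cite{GLL}]\label{thm:f2}
Let $\nu\in(0,1)$. Consider a stream of $\mathrm{poly}(U)$ insertions and deletions to an integer vector $f$ of dimension $U$ with polynomially bounded entries. Each update may depend on all earlier outputs. There is an algorithm using $\nu^{-2}\polylog U$ bits that, with probability at least $1-1/\mathrm{poly}(U)$, outputs a value in $(1\pm\nu)\|f\|^2$ at all times.
\end{theorem}

The second tool is the transformation of~\cite{HKM}, stated for queries to fixed data (see also~\cite{BKM}).

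\begin{theorem}[Hassidim, Kaplan, Mansour, Matias and Stemmer~\cite{HKM}]\label{thm:dp}
Let $f(\omega,x)$ take values in a finite set $\mathcal Y\subset\R$. Suppose that every query $x$ has an interval $I_x$ with $\Pr_\omega[f(\omega,x)\in I_x]\ge0.99$. There are a number $k=\sqrt q\,\polylog(qN|\mathcal Y|)$ and a randomized map $\mathrm{Med}:\mathcal Y^k\to\mathcal Y$ with the following property. Draw secret independent seeds $\omega_1,\dots,\omega_k$, and answer each of $q$ adaptive queries $x$ by $\mathrm{Med}(f(\omega_1,x),\dots,f(\omega_k,x))$, using fresh coins. Then all answers lie in their intervals with probability at least $1-1/(2N)$.
\end{theorem}

Here $\mathrm{Med}$ is the exponential mechanism for the median, which needs no state. By advanced composition, the whole interaction is differentially private in the seeds, with privacy parameter $1/100$. The generalization theorem of~\cite{BNS} then places at least $0.89k$ of the values in $I_x$ in each round. The output has at least $k/4$ values on either side of it, so it lies in $I_x$ as well.

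\subsection{Proof of Theorem~\ref{thm:stream}}

The sampled graph takes $\Ot(n/\eps)$ bits. The algorithm $\mathcal F$ takes
\[
\Ot(R^2/\eps^2)=\Ot\bigl(n/(\rho\eps^2)+1/\eps^2\bigr)=\Ot(n/\eps)
\]
bits, where we used $\eps\ge1/n$.

The analyst and Algorithm 1 together form an adaptive adversary for $\mathcal F$. They generate $N^{O(1)}$ updates with polynomially bounded entries. After padding the dimension to a suitable polynomial in $N$, Theorem~\ref{thm:f2} shows that all outputs of $\mathcal F$ are accurate except with probability $1/(2N)$. Likewise, the analyst and $\mathcal F$ together form an adaptive source of edges, so Lemma~\ref{lem:flow} applies. Assume that neither guarantee fails.

Between operations the vector of $\mathcal F$ equals $B_t$. Hence $Z_\pm\in(1\pm\nu)\|B_t\pm V\|_F^2$, and the parallelogram law gives
\[
\Bigl|\frac{Z_+-Z_-}4-\ip{B_t}{V}\Bigr|\le\frac\nu2\bigl(\|B_t\|_F^2+\|V\|_F^2\bigr).
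\]
Multiplying by $\zeta^2/R$ and using \eqref{eq:round}, we obtain $|\hat e-\ip{E'}{\Psi'}|\le1.03\,\nu R=0.103\,\eps$. A second use of \eqref{eq:round} gives $|\hat e-\ip{E_t}{\Psi}|\le\eps/4$. The answer is correct by \eqref{eq:enough}.\qed

\subsection{Proof of Theorem~\ref{thm:readonly}}

If the minimum is $n$, store the graph. If it is $1/\eps^2$, take $\rho=\lceil400\ln N/\eps^2\rceil$ and answer with $h$; this is correct by Lemma~\ref{lem:flow}(a). In the remaining case $q^{1/4}/\eps\le n$, and we take $\rho=\lceil400\,q^{1/4}\ln N/\eps\rceil$. Fix a run of Algorithm 1 for which Lemma~\ref{lem:flow} holds.

A seed $\omega$ specifies a CountSketch matrix $S_\omega$ with $b=\lceil3\cdot10^4R^2/\eps^2\rceil$ rows, using pairwise independent buckets and $4$-wise independent signs. The seed and the vector $S_\omega B_t$ take $O(b\log N)$ bits. For a fixed query, the quantity $\ip{S_\omega E'}{S_\omega\Psi'}$ has mean $\ip{E'}{\Psi'}$ and variance at most
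\[
2\|E'\|_F^2\|\Psi'\|_F^2/b\le3R^2/b .
\]
By Chebyshev's inequality it is within $\eps/10$ of its mean with probability at least $0.99$.

Let $f(\omega,x)$ be this quantity, clipped to $[-1,1]$ and rounded to a multiple of $\eps/20$. We have $|\ip{E_t}{\Psi}|\le\|E_t\|\le1/2$. So by \eqref{eq:round}, $f(\omega,x)$ is within $\eps/4$ of $\ip{E_t}{\Psi}$ with probability at least $0.99$. The decoder takes $\hat e$ from Theorem~\ref{thm:dp} and returns $h(1+\hat e)$, which is correct by \eqref{eq:enough}. The size is
\[
\Ot\Bigl(\rho n+\frac{\sqrt q}{\eps^2}\Bigl(\frac n\rho+1\Bigr)\Bigr)=\Ot\Bigl(\frac{nq^{1/4}}\eps\Bigr).\tag*{\qed}
\]

\section{Effective Resistances and Minimum Cuts}

The proof of Theorem~\ref{thm:stream} allows $N^{O(1)}$ queries. These may be real vectors computed from the sampled graph, since only the unit matrix $\Psi$ is rounded. We can therefore use two known reductions, from~\cite{JS} and~\cite{ACK} respectively.

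\begin{corollary}\label{cor:apps}
With the same size and success probability as in Theorem~\ref{thm:stream}, the analyst may also ask for the effective resistance between any two vertices, or for the minimum cut value. In the latter case the sketch also returns a cut of weight at most $1+2\eps$ times the minimum.
\end{corollary}

\begin{proof}
Drop the subscript $t$. In Algorithm 2 we have $\delta^2\le\eps/4$, and $H$ and $L$ have the same connected components.

Let $u,v$ lie in one component, and put $b=e_u-e_v$ and $x=H^+b$. On the range of $H$, let $\lambda_i\in[1-\delta,1+\delta]$ be the eigenvalues of $H^{+/2}LH^{+/2}$. Let $y_i$ be the coordinates of $H^{+/2}b$ in the corresponding eigenbasis. Then $b^\top L^+b=\sum_iy_i^2/\lambda_i$, and
\[
0\le b^\top L^+b-(2b^\top x-x^\top Lx)=\sum_i\frac{(1-\lambda_i)^2}{\lambda_i}\,y_i^2\le\frac\eps4\,b^\top L^+b .
\]
We compute $2b^\top x$ directly and estimate $x^\top Lx$. By \eqref{eq:enough}, the estimate has error at most $\frac\eps4b^\top H^+b\le\frac{3\eps}8b^\top L^+b$. The total relative error is below $\eps$.

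For minimum cut, return a component of $H$ and the value $0$ if $H$ is disconnected. Otherwise, a minimum cut of $G$ has $H$-weight at most $\frac{1+\delta}{1-\delta}\le3$ times the minimum cut of $H$. There are $O(n^6)$ such cuts~\cite{KS}, and they can be listed one at a time in $\Ot(n)$ bits. Query each of them, and return the one with the smallest estimate. By \eqref{eq:enough}, each estimate has relative error at most $\eps/2$. Both claims follow.
\end{proof}

\section{The Attack}\label{sec:attack}

\begin{theorem}\label{thm:lower}
There are absolute constants $C,c>0$ such that the following holds for $C/n\le\eps\le1/C$ and $q\ge C$. Every $q$-robust read-only sketch for cut queries on simple unweighted $n$-vertex graphs has size at least
\[
c\,n\cdot\min\{q^{1/4}/\eps,\ 1/\eps^2,\ n\}.
\]
\end{theorem}

For constant $q$ this is the $\Omega(n/\eps)$ bound of~\cite{ACK}. The notation of this section is independent of Sections~\ref{sec:flow}--6.

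\subsection{Parameters and hard instance}

For a power of two $m\le n/2$, define $c_0=10^{-3}$, $\kappa=c_0/1280$, and
\[
\alpha=2\eps\sqrt m,\qquad D=\alpha^2m,\qquad T=\lceil D^2\rceil,\qquad\eta=\frac{c_0}D,\qquad\gamma=\frac{16\alpha}{\eta T}.
\]
We will have $\alpha\le\alpha_0$ and $D\ge D_0$ for absolute constants $\alpha_0$ and $D_0$. We write $o(1)$ for a quantity that is as small as we wish once $\alpha_0$ is small enough and $D_0$ is large enough. Note that $1/m=o(1)$, and
\begin{equation}\label{eq:params}
\eta T\le2c_0D,\qquad c_0^2\le\eta^2T\le2c_0^2,\qquad\gamma\le\frac{16\alpha}{c_0D},\qquad\gamma^2m=o(1),\qquad\gamma^2T=o(1).
\end{equation}

Take $m$ to be the largest power of two not exceeding
\[
\min\{q^{1/4}/(4\eps),\ \alpha_0^2/(4\eps^2),\ n/2\}.
\]
Then $\alpha\le\alpha_0$ and $D=4\eps^2m^2\le\sqrt q/4$. For $C$ large enough we also have $D\ge D_0$ and $2T+2\le q$. It thus suffices to derive a contradiction from a $q$-robust sketch of size
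\begin{equation}\label{eq:small}
s\le\kappa nm/32 .
\end{equation}

The graph consists of $\lfloor n/2m\rfloor$ disjoint bipartite blocks with $m$ vertices on each side, together with isolated vertices. Each block has an independent uniformly random matrix in $\{\pm1\}^{m\times m}$, whose $+1$ entries are its edges. Let $A$ be the collection of all these signs.

Fix an $m\times m$ Hadamard matrix. A \emph{target} $j$ is a pair consisting of a block, with sign matrix $A_j$, and a row $x_j\in\{\pm1\}^m$ of the Hadamard matrix. There are $J\ge n/4$ targets. Put $u_j=A_j^\top x_j/\sqrt m$. The coordinates of $u_j$ are independent, and they satisfy
\begin{equation}\label{eq:moments}
|u_j[i]|\le\sqrt m,\qquad\E u_j[i]^2=1,\qquad\E u_j[i]^4\le3 .
\end{equation}

\paragraph{A sign test.}
For $y\in\{\pm1\}^m$, take the left vertices of the block where $x_j$ is $1$ and the right vertices where $y$ is $1$. Let $\cut(y)$ be the cut value of this set. Then
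\[
\cut(y)=\sum_{i,i'}\frac{1+A_j[i,i']}2\cdot\frac{1-x_j[i]\,y[i']}2 .
\]
Hence $\cut(y)+\cut(-y)\le m^2$, and
\[
2\bigl(\cut(-y)-\cut(y)\bigr)-\ip{x_j}{\mathbf 1}\ip{y}{\mathbf 1}=\sqrt m\,\ip{u_j}{y}.
\]
To \emph{test} $y$, query these two cuts and substitute the answers into the left-hand side. Let $\beta(y)\in\{\pm1\}$ be the sign of the result, with ties broken to $+1$. Correct answers contribute an error of at most $2\eps m^2=\sqrt m\cdot\alpha m$. So
\begin{equation}\label{eq:test}
\text{if both answers are correct and }|\ip{u_j}{y}|>\alpha m,\text{ then }\beta(y)=\operatorname{sign}\ip{u_j}{y}.
\end{equation}
Given the sketch and $r$, the test does not use $A$.

\subsection{Attack description}

For $\mu\in[-1,1]^m$, let $\pi(\mu)$ be the product distribution on $\{\pm1\}^m$ with mean $\mu$. Products and squares of vectors are taken coordinatewise.

\alg{Algorithm 3: The attack}{
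Choose a uniform target $j$ and a uniform sign $\sigma$. Set $w=\sigma u_j$ and $\mu_0=0$.

For $t=0,\dots,T-1$, perform one of the following steps, each with probability $1/2$.
\begin{itemize}
\item \emph{Probe.} Draw $y\sim\pi(\mu_t)$ and test it. If $\sigma\beta(y)=-1$, set $\mu_{t+1}=\mu_t+\eta(y-\mu_t)$. Otherwise set $\mu_{t+1}=\mu_t$.
\item \emph{Push.} Draw $y\sim\pi\bigl(\mu_t+\gamma(1-\mu_t^2)w\bigr)$, and set $\mu_{t+1}=\mu_t+\eta(y-\mu_t)$. No query is made.
\end{itemize}
Finally, draw $y^*\sim\pi(\mu_T)$ and test it.}

The attack makes at most $2T+2\le q$ queries. Since $\eta<1$, every $\mu_t$ lies in $(-1,1)^m$. Since $\gamma|w[i]|\le\gamma\sqrt m\le1/2$, the mean used in a push lies in $[-1,1]^m$.

Unless stated otherwise, expectations are over everything: the graph, the sketch, the decoder's coins, and the analyst's choices.

\subsection{One step}

Fix the sketch, $r$, $j$ and $\sigma$. Let $\phi(y)\in[-1,1]$ be the expectation of $\sigma\beta(y)$ over the decoder's coins. \emph{Because the sketch is read-only, $\phi$ is the same function in every step.} Let $\Phi(\mu)=\E_{y\sim\pi(\mu)}\phi(y)$ be its multilinear extension.

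Put $d_t=\sqrt{1-\mu_t^2}$. The functions $\chi_I(y)=\prod_{i\in I}(y[i]-\mu_t[i])/d_t[i]$, for $I\subseteq[m]$, form an orthonormal basis under $\pi(\mu_t)$. Write $\phi=\sum_I\hat\phi(I)\chi_I$, so that $\sum_I\hat\phi(I)^2\le1$. The same formula gives $\Phi$ at every point of $[-1,1]^m$. Define
\[
g_t=\bigl(\hat\phi(\{i\})\bigr)_{i\in[m]},\qquad v_t=d_tg_t .
\]
Then $\|v_t\|\le\|g_t\|\le1$. Let $\E_t$ denote expectation conditioned on $A$, the sketch, $r$, $j$, $\sigma$, and the first $t$ steps.

\begin{lemma}\label{lem:step}
For every $t<T$,
\begin{align}
\E_t[\mu_{t+1}-\mu_t]&=-\frac\eta4v_t+\frac{\eta\gamma}2d_t^2w,\label{eq:mean}\\
\E_t[\Phi(\mu_{t+1})-\Phi(\mu_t)]&\le-\frac\eta4\|g_t\|^2+\frac{\eta\gamma}2\ip{v_t}{w}+\frac32\eta^2\gamma^2\|w\|^2.\label{eq:pot}
\end{align}
\end{lemma}

\begin{proof}
In a probe, given $y$, the point moves with probability $(1-\phi(y))/2$. A move changes $\Phi$ by $\sum_{I\ne\emptyset}\eta^{|I|}\hat\phi(I)\chi_I(y)$. By orthonormality, the expected change of $\mu$ is $-\frac\eta2v_t$, and the expected change of $\Phi$ is
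\[
-\frac12\sum_{I\ne\emptyset}\eta^{|I|}\hat\phi(I)^2\le-\frac\eta2\|g_t\|^2 .
\]

In a push, the coordinates of $\mu_{t+1}$ are independent, with mean $\mu_t+\eta\gamma d_t^2w$. By multilinearity, the expected change of $\Phi$ is
\[
\Phi(\mu_t+\eta\gamma d_t^2w)-\Phi(\mu_t)=\eta\gamma\ip{v_t}{w}+\Delta,\qquad
\Delta=\sum_{|I|\ge2}\hat\phi(I)\prod_{i\in I}\eta\gamma\,d_t[i]\,w[i].
\]
Let $\lambda=\eta^2\gamma^2\|w\|^2$. If $\lambda\le1$, Cauchy--Schwarz gives $|\Delta|\le\sqrt{e^\lambda-1-\lambda}\le\lambda$. If $\lambda>1$, then $|\Phi|\le1$ gives $|\Delta|\le2+\sqrt\lambda\le3\lambda$. Averaging the two kinds of steps proves the lemma.
\end{proof}

\subsection{The decoder's direction is almost orthogonal to $w$}

Let $\theta_t=v_t/\|v_t\|$, or a fixed unit vector if $v_t=0$. This direction depends on the sketch and also on the pushes, both of which carry information about $w$. The next lemma accounts for both.

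\begin{lemma}\label{lem:info}
Under \eqref{eq:small}, we have $\E\ip{\theta_t}{w}^2\le\kappa m$ for every $t<T$.
\end{lemma}

\begin{proof}
As a thought experiment, run the attack for all $J$ targets against the same sketch, with independent signs and coins. Each run has the same distribution as the real attack on its target. Let $Y$ consist of the sketch, $r$, and the record of the $T$ steps of each run: its sign, step types, vectors $y$, and test results. The direction $\theta_{j,t}$ of run $j$ is a function of $Y$.

Let $Q$ be the law of $Y$ when the sketch and $r$ are drawn from their joint marginal and all runs use $\gamma=0$. We compare the true joint law $P_{A,Y}$ with $P_A\otimes Q$, using the chain rule for relative entropy.
\begin{itemize}
\item The sketch and $r$ contribute $I(A;\sk(G),r)\le s+1$, since $r$ is independent of $A$.
\item Signs, step types and probes contribute nothing.
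\item A push shifts the mean of coordinate $i$ by $\gamma d_t[i]^2w[i]$. The relative entropy of this shift is at most its $\chi^2$-divergence, which is $\gamma^2d_t[i]^2w[i]^2$. So a push contributes at most $\gamma^2\|w\|^2$.
\end{itemize}
Therefore
\[
\mathrm{KL}(P_{A,Y}\,\|\,P_A\otimes Q)\le s+1+JT\gamma^2m/2 .
\]

Let $F=\frac14\sum_j\ip{\theta_{j,t}}{u_j}^2$. Fix $Y$, and let $M_j$ equal $x_j\theta_{j,t}^\top/\sqrt m$ on the block of $j$ and zero elsewhere. Then $\ip{\theta_{j,t}}{u_j}=\ip{A}{M_j}$. The $M_j$ are orthonormal, because distinct Hadamard rows are orthogonal. For independent standard Gaussians $\xi_j$ and uniformly random $A$,
\[
\E_Ae^F=\E_\xi\E_A\exp\Bigl(\frac1{\sqrt2}\Bigl\langle A,\sum_j\xi_jM_j\Bigr\rangle\Bigr)\le\E_\xi\exp\Bigl(\frac14\sum_j\xi_j^2\Bigr)=2^{J/2}.
\]
The Donsker--Varadhan inequality now gives $\E F\le s+1+JT\gamma^2m/2+(J/2)\ln2$ under the true law. Multiplying by $4/J$, and using \eqref{eq:params} and \eqref{eq:small}, we get
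\[
\E\ip{\theta_t}{w}^2\le\frac{16(s+1)}n+2T\gamma^2m+2\ln2\le\Bigl(\frac\kappa2+o(1)\Bigr)m\le\kappa m.\qedhere
\]
\end{proof}

\subsection{The answer does not follow the true value}

Define
\[
P=\eta\sum_{t<T}\E\|g_t\|^2,\qquad\Gamma=\eta\sum_{t<T}\E|\ip{v_t}{w}| .
\]

\begin{lemma}\label{lem:answer}
We have $\E\,\sigma\beta(y^*)\le\frac1{10}+o(1)$. Moreover, $P\le9$ and $\Gamma\le c_0\alpha m$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, Lemma~\ref{lem:info}, and $Dm=\alpha^2m^2$,
\begin{equation}\label{eq:gamma}
\Gamma\le\sqrt{P\cdot\eta T\cdot\kappa m}\le\sqrt{2c_0\kappa P}\;\alpha m .
\end{equation}
With \eqref{eq:params}, this gives $\gamma\Gamma/2\le8\sqrt{2\kappa P/c_0}=\sqrt{P/10}$.

The sign $\sigma$ is uniform and independent of the sketch, $r$ and $j$, so $\E\Phi(\mu_0)=0$. Now sum \eqref{eq:pot} over $t$. Its last term contributes $\frac32\eta^2T\gamma^2m=o(1)$, and hence
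\[
-1\le\E\,\sigma\beta(y^*)=\E\Phi(\mu_T)\le-\frac P4+\sqrt{\frac P{10}}+o(1).
\]
The function $-P/4+\sqrt{P/10}$ is at most $1/10$ everywhere, and it is less than $-1.3$ for $P\ge9$. This proves the first two claims. The third follows from \eqref{eq:gamma}.
\end{proof}

\begin{lemma}\label{lem:truth}
We have $\Pr[\ip{w}{y^*}>\alpha m]\ge11/12$.
\end{lemma}

\begin{proof}
We first show that $\mu_t$ stays small. Use \eqref{eq:mean}, together with $\|\mu_t\|\le\sqrt m$ and $\|\mu_{t+1}-\mu_t\|^2\le4\eta^2m$. For every $t\le T$,
\begin{align*}
\E\|\mu_t\|^2&\le\sum_{t'<T}\Bigl(\frac\eta2\sqrt m\,\E\|g_{t'}\|+\eta\gamma m+4\eta^2m\Bigr)\\
&\le\frac12\sqrt{mP\eta T}+16\alpha m+8c_0^2m\ \le\ 9c_0^2m .
\end{align*}
The last step uses $\sqrt{mP\eta T}\le\sqrt{18c_0}\,\alpha m$ and $\alpha=o(1)$.

Next, sum \eqref{eq:mean} and recall that $\eta\gamma T/2=8\alpha$. This gives
\[
\ip{w}{y^*}=8\alpha\|w\|^2-W_1-W_2+W_3,
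\]
where
\begin{gather*}
W_1=\frac{\eta\gamma}2\sum_{t<T}\ip{\mu_t^2}{w^2},\qquad W_2=\frac\eta4\sum_{t<T}\ip{v_t}{w},\\
W_3=\sum_{t<T}\ip{w}{\mu_{t+1}-\E_t\mu_{t+1}}+\ip{w}{y^*-\mu_T}.
\end{gather*}
We bound the three error terms in turn.
\begin{itemize}
\item By Cauchy--Schwarz and \eqref{eq:moments}, $\E\ip{\mu_t^2}{w^2}\le\sqrt{3m\,\E\|\mu_t\|^2}$. Hence $\E|W_1|\le42c_0\alpha m$.
\item By Lemma~\ref{lem:answer}, $\E|W_2|\le\Gamma/4\le c_0\alpha m$.
\item The term $W_3$ is a sum of martingale differences. For either kind of step,
\[
\E_t\ip{w}{\mu_{t+1}-\mu_t}^2\le\eta^2\bigl(\|w\|^2+\gamma^2\|w\|^4\bigr).
\]
Since $\E\|w\|^4\le3m^2$, we get $\E W_3^2\le\eta^2T(m+3\gamma^2m^2)+m=O(m)$. As $\sqrt m=\alpha m/\sqrt D$, it follows that $\E|W_3|=o(1)\cdot\alpha m$.
\end{itemize}
By Markov's inequality, $|W_1|+|W_2|+|W_3|<3\alpha m$ except with probability $15c_0+o(1)$. By Chebyshev's inequality, $\|w\|^2\ge m/2$ except with probability $8/m$. When both events hold, $\ip{w}{y^*}>4\alpha m-3\alpha m=\alpha m$.
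\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume \eqref{eq:small}. By robustness, the last two answers are correct with probability at least $2/3$. By Lemma~\ref{lem:truth} and \eqref{eq:test}, we then have $\sigma\beta(y^*)=1$ with probability at least $2/3-1/12=7/12$. Thus $\E\,\sigma\beta(y^*)\ge1/6$, which contradicts Lemma~\ref{lem:answer}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

\subsection{Two ingredients}

\begin{theorem}[rectangular matrix Freedman inequality~\cite{Tro}]\label{thm:freedman}
Let $Y_t=\sum_{s\le t}X_s$ be a martingale of $d_1\times d_2$ real matrices with $\|X_s\|\le M$. Let $\mathcal V_t$ be the larger of $\|\sum_{s\le t}\E_{s-1}X_sX_s^\top\|$ and $\|\sum_{s\le t}\E_{s-1}X_s^\top X_s\|$. Then, for $r,v>0$,
\[
\Pr\bigl[\exists t:\ \|Y_t\|\ge r\text{ and }\mathcal V_t\le v\bigr]\le(d_1+d_2)\exp\Bigl(-\frac{r^2/2}{v+Mr/3}\Bigr).
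\]
\end{theorem}

Let $U_t=\{s\le t:p_s<1\}$. The choice of $p_s$ ensures that
\begin{equation}\label{eq:p}
\tau_s/p_s>1/(2\rho)\ \text{ for all }s\le t,\qquad\tau_s/p_s\le1/\rho\ \text{ for }s\in U_t .
\end{equation}
The next lemma is deterministic. It is a form of the classical orthogonality of innovations in recursive least squares; see~\cite{HK} for related norm bounds.

\begin{lemma}\label{lem:orth}
For every $t$, we have $\sum_{s\in U_t}(\xi_s/p_s)\,z_sz_s^\top\preceq6I$.
\end{lemma}

\begin{proof}
For $s\in U_t$ with $\xi_s=1$, put $\hat z_s=z_s/\sqrt{p_s}$ and $f_s=e_s-\hat z_s$. By \eqref{eq:route}, we have $C_{t'}^\top f_s=0$ for all $t'\ge s$; that is, $f_s$ is a circulation.

Take two such indices $s<s'$. The vector $\hat z_{s'}$ lies in the range of $C_{s'-1}$, so it is orthogonal to $f_s$. The vector $e_{s'}$ is orthogonal to $f_s$ because their supports are disjoint. Hence the $f_s$ are pairwise orthogonal. Also $\|f_s\|^2=1+\tau_s/p_s\le2$.

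The matrix with columns $\hat z_s=e_s-f_s$ therefore has operator norm at most $1+\sqrt2<\sqrt6$.
\end{proof}

\subsection{Proof details}

Let $\E_{s-1}$ condition on everything that happens before the coin $\xi_s$ is tossed, including the choice of edge $s$. Then $E_t$ is a martingale. For $s\in U_t$, \eqref{eq:p} gives
\[
\|X_s\|=\|X_s\|_F\le\frac1\rho,\qquad\E_{s-1}X_s^2\preceq\frac{z_sz_s^\top}\rho,\qquad\E_{s-1}\|X_s\|_F^2\le\frac{p_s}{\rho^2}.
\]

\paragraph{Part (a).}
By the definition of $E_t$ and Lemma~\ref{lem:orth},
\[
\sum_{s\in U_t}z_sz_s^\top=E_t+\sum_{s\in U_t}\frac{\xi_s}{p_s}z_sz_s^\top\preceq(\|E_t\|+6)\,I .
\]
At the first time when $\|E_t\|\ge\delta$, we have $\|E_t\|\le\delta+1/\rho\le1$, and hence $\mathcal V_t\le7/\rho$. By Theorem~\ref{thm:freedman}, such a time exists with probability at most $2Ne^{-\delta^2\rho/15}\le2N^{-5}$. The spectral bounds follow from $L_t-H_t=C_t^\top E_tC_t$.

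\paragraph{Part (b).}
Assume (a). Then $H_t\preceq2L_t$, so all weighted degrees of $H_t$ are at most $2N^2$. The sampled weights $w_s/p_s$ are integers because each $1/p_s$ is a power of two.

Let $\Pi_t$ be the product, over the components of $H_t$, of their weighted numbers of spanning trees. Then $\Pi_0=1$. By the matrix-tree theorem and Hadamard's inequality, $\Pi_t\le(2N^2)^n$.

Fewer than $n$ sampled edges join two components, and each of them multiplies $\Pi$ by a weight that is at least $1$. By the matrix determinant lemma, every other sampled edge multiplies $\Pi$ by $1+\tau_s/p_s>1+1/(2\rho)$. So the number of sampled edges is at most
\[
n+\frac{n\ln(2N^2)}{\ln(1+1/(2\rho))}\le n+8\rho n\ln N\le K .
\]

\paragraph{Part (c).}
We first bound $\sum_{s\in U_t}p_s$. Suppose that (b) holds and that this sum exceeds $4K$ for the first time at $t$. The scalar martingale $\sum_{s\in U_t}(p_s-\xi_s)$ is then at least $3K$, while its predictable variance is at most $5K$. By Theorem~\ref{thm:freedman}, this has probability at most $2e^{-3K/4}$.

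Now regard $E_t$ as an $N^2\times1$ matrix. As long as $\sum_{s\in U_t}p_s\le4K$, we have $\mathcal V_t\le4K/\rho^2$. Apply Theorem~\ref{thm:freedman} with $M=1/\rho$, $v=4K/\rho^2$, and $r=10\sqrt{K\ln N}/\rho\le R$. Since $Mr/3\le K/\rho^2$, the failure probability is at most $(N^2+1)N^{-10}$.

The three failure probabilities add up to at most $N^{-3}$.\qed

\end{document}
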